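\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{xspace}
\usepackage{natbib}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\e}{\varepsilon}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\chasing}{\textsc{Chasing-Local-Opt}\xspace}
\newcommand{\swap}{\textsc{Min-Swap}\xspace}

\title{A Short Proof of the Golden-Ratio Bound\\ for Consistent Submodular Maximization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A consistent algorithm for monotone submodular maximization keeps at most $k$ elements of a stream and changes only a constant number of them per insertion. D\"utting, Fusco, Lattanzi, Norouzi-Fard, and Zadimoghaddam proved that their deterministic algorithm \chasing maintains a $(\phi+1+9\e)$-approximation with $O(\frac1\e\log\frac1\e)$ changes per insertion, where $\phi$ is the golden ratio. We give a short, self-contained proof of this theorem, made of one inequality about a single swap and one invariant. The proof also shows that $O(\frac1\e)$ changes suffice.
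\end{abstract}

\section{Introduction}
\label{sec:intro}

Submodular functions describe diminishing returns, and many selection tasks, such as summarizing a data set, ask for $k$ elements that maximize such a function. For monotone functions, the greedy algorithm gives an $e/(e-1)$-approximation \citep{NWF78}. When the data keeps growing, however, one new element can change the entire greedy solution.

\citet{DFLNZ24} proposed a model that rules out such jumps. The elements $e_1,\dots,e_n$ of a set $V$ are inserted in adversarial order. Let $V_t=\{e_1,\dots,e_t\}$, and let $\OPT_t$ be a most valuable subset of $V_t$ of size at most $k$. After insertion $t$, the algorithm reports a set $S_t\subseteq V_t$ of size at most $k$. It is an \emph{$\alpha$-approximation} if $f(\OPT_t)\le\alpha f(S_t)$ for every $t$, and it is \emph{$C$-consistent} if $|S_t\setminus S_{t-1}|\le C$ for every $t$.

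They show that a deterministic algorithm with constant consistency cannot beat the factor $2$, and they give a $1$-consistent $(3.147+O(1/k))$-approximation. Their main result, Theorem~5.2 in the arXiv version, is that an algorithm called \chasing is an $\tilde O(1/\e)$-consistent $(\phi+1+9\e)$-approximation, where $\phi=(1+\sqrt5)/2$. That theorem is the subject of this paper.

Later work obtains better factors in expectation by using randomness: $3/2+\e$ with unbounded computation \citep{DFLNSZ25}, and $1+1/\sqrt2+\e$ in polynomial time \citep{FZT26}. The model has also been studied with deletions \citep{DFLNSZ26} and with advance knowledge of the stream \citep{BDFLNSZ26}. These results do not imply the deterministic online guarantee. \citet{BDFLNSZ26} still list $\phi+1\approx2.618$ as the best known factor for that setting, and we know of no proof of it other than the original one.

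\paragraph{Our Contribution.}
We leave the algorithm unchanged and replace its analysis. After each insertion, \chasing attempts $N$ extra swaps. We prove that, for every $N\ge1$ and every $k\ge 1$, it maintains a
\[
    (\phi+1)\left(1+\frac1N\right)\text{-approximation.}
\]
This has two consequences for $\e\in(0,1)$.
\begin{itemize}
    \item With the original choice $N=\lceil\frac1\e\log_\phi\frac{12}\e\rceil$, we recover the theorem of \citet{DFLNZ24}, with $\e$ in place of $9\e$.
    \item The choice $N=\lceil3/\e\rceil$ is already enough, so the logarithm in their consistency bound can be removed.
\end{itemize}
An example in Appendix~\ref{app:tight} shows that the constant $\phi+1$ is the right one for this algorithm.

\paragraph{Our Techniques.}
The original proof looks back over a window of at most $\lceil\e k\rceil$ insertions. It lists the swaps made in the window, treats reinserted elements as new copies, and orders the discarded elements by the time of their removal. Four claims then relate the discarded value to the growth of the solution. If the window contains no local optimum, an exponential growth estimate and the guarantee at an earlier time show that the old elements are negligible. This last step is the source of the logarithm.

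Our proof only compares time $t$ with time $t-1$. We fix a feasible set $O$ and follow the potential
\[
    f(S\cup Y)+\phi f(S),
\]
where $S$ is the current solution and $Y$ is the part of $O$ that has \emph{not yet arrived}. At a local optimum, the potential is at least $f(O)$. A swap never lowers it, so no record of the discarded elements is needed. The only loss occurs when an element of $Y$ arrives and is rejected. If that insertion ends at a local optimum, the loss is irrelevant. If it does not, all $N$ extra swaps took place, and an $O(1/N)$ fraction of their gain covers the loss.

The algorithm, the notion of local optimum, the estimate on the gain of one swap, and the use of $\phi(\phi-1)=1$ are due to \citet{DFLNZ24}. Paying for evicted elements out of the gain of the solution is familiar from streaming algorithms \citep{CK15}. Following a hybrid of the solution and the unprocessed part of the optimum is the method of the double greedy analysis of \citet{BFNS15}. Evaluating a solution together with future elements is the idea behind addition robustness \citep{DFLNSZ25}, and \citet{Agg26} carries an inequality from a stationary point through later arrivals in a randomized, non-monotone setting. What we add is the invariant~\eqref{eq:invariant} below and its proof.

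\section{Preliminaries}
\label{sec:preliminaries}

Let $f:2^V\to\mathbb R_{\ge0}$ satisfy $f(\emptyset)=0$. We write $S+x$ for $S\cup\{x\}$, $S-x$ for $S\setminus\{x\}$, and $f(x\mid S)$ for $f(S+x)-f(S)$. We assume that $f$ is monotone and submodular, which together mean that
\[
    0\le f(x\mid B)\le f(x\mid A)\qquad\text{for all } A\subseteq B\subseteq V \text{ and } x\in V.
\]
Adding the elements of a set $X$ to $B$ one at a time gives
\begin{equation}
\label{eq:submodular}
    f(B\cup X)\le f(B)+\sum_{x\in X}f(x\mid A)\qquad\text{for all } A\subseteq B.
\end{equation}
We set $V_0=\emptyset$. The golden ratio satisfies $\phi(\phi-1)=1$, that is, $\phi^2=\phi+1$.

\section{\chasing}
\label{sec:chasing}

We first recall the algorithm of \citet{DFLNZ24}, with $N$ as a free parameter. An element $x$ may enter the solution $S$ if $f(x\mid S)\ge\frac\phi kf(S)$. The algorithm applies this test to the new element, and then looks $N$ times for any arrived element that passes it. Elements enter through the routine \swap, which evicts an element of small marginal value if the solution is full. We call each execution of \swap a \emph{swap}, whether or not it evicts anything.

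\begin{algorithm}[ht]
\caption{$\swap(S,x)$}
\begin{algorithmic}[1]
    \STATE \textbf{if} $|S|<k$ \textbf{then return} $S+x$
    \STATE Choose any $r\in S$ with $f(r\mid S-r)\le f(S)/k$
    \STATE \textbf{return} $S-r+x$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[ht]
\caption{\chasing with $N$ extra swaps}
\begin{algorithmic}[1]
    \STATE $S\gets\emptyset$ and $S_0\gets\emptyset$
    \FOR{$t=1,\dots,n$}
        \STATE \textbf{if} $f(e_t\mid S)\ge\frac\phi kf(S)$ \textbf{then} $S\gets\swap(S,e_t)$
        \FOR{$i=1,\dots,N$}
            \STATE \textbf{if} some $x\in V_t$ has $f(x\mid S)\ge\frac\phi kf(S)$ \textbf{then} $S\gets\swap(S,x)$
        \ENDFOR
        \STATE $S_t\gets S$
    \ENDFOR
\end{algorithmic}
\end{algorithm}

The element $r$ exists: if $S=\{r_1,\dots,r_k\}$, then
$\sum_i f(r_i\mid S-r_i)\le\sum_i f(r_i\mid\{r_1,\dots,r_{i-1}\})=f(S)$.

\begin{definition}
The solution $S_t$ is a \emph{local optimum} if $f(x\mid S_t)<\frac\phi kf(S_t)$ for every $x\in V_t$.
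\end{definition}

For $S,Y\subseteq V$, define the potential
\[
    \Phi(S,Y)=f(S\cup Y)+\phi f(S),
\]
which is monotone in $Y$. Our only lemma describes the effect of one swap.

\begin{lemma}
\label{lem:swap}
Let $|S|\le k$ and $f(x\mid S)\ge\frac\phi kf(S)$, and let $S'=\swap(S,x)$. Then:
\begin{itemize}
    \item[(i)] $\phi\,\bigl(f(S')-f(S)\bigr)\ge f(S)/k$;
    \item[(ii)] $\Phi(S',Y)\ge\Phi(S,Y+x)\ge\Phi(S,Y)$ for every $Y\subseteq V$.
\end{itemize}
\end{lemma}

\begin{proof}
For every $Y\subseteq V$ we have
\begin{equation}
\label{eq:swap}
    f(S'\cup Y)\ge f\bigl(S\cup(Y+x)\bigr)-f(S)/k.
\end{equation}
Indeed, if nothing is evicted, the two sets coincide. If $r$ is evicted, then adding $r$ to $S'\cup Y$ gives $S\cup(Y+x)$, and $f(r\mid S'\cup Y)\le f(r\mid S-r)\le f(S)/k$.

For $Y=\emptyset$, inequality \eqref{eq:swap} gives $f(S')-f(S)\ge f(x\mid S)-f(S)/k\ge(\phi-1)f(S)/k$. Multiplying by $\phi$ proves (i). Adding (i) to \eqref{eq:swap} proves the first inequality of (ii), and the second is monotonicity.
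\end{proof}

\begin{theorem}
\label{thm:main}
For every integer $N\ge1$, \chasing is $(N+1)$-consistent and maintains a $(\phi+1)(1+1/N)$-approximation. In particular, for $\e\in(0,1)$, it maintains a $(\phi+1+\e)$-approximation with $N=\lceil\frac1\e\log_\phi\frac{12}\e\rceil$, and also with $N=\lceil3/\e\rceil$.
\end{theorem}

\begin{proof}
Each insertion causes at most $N+1$ swaps, which gives the consistency. For the approximation, fix any $O\subseteq V$ with $|O|\le k$. We show by induction on $t\geq 0$ that
\begin{equation}
\label{eq:invariant}
    f(O)\le\Phi(S_t,\,O\setminus V_t)+\frac{\phi^2}N f(S_t).
\end{equation}
For $O=\OPT_t$, the right-hand side is $(1+\phi+\phi^2/N)f(S_t)=(\phi+1)(1+1/N)f(S_t)$, as required. The last sentence of the theorem follows because $\phi+1<3$ and both choices satisfy $N\ge3/\e$ (note that $\phi^3<12$).

At $t=0$, both sides of \eqref{eq:invariant} equal $f(O)$. Now let $t\ge1$ and $Y=O\setminus V_t$.

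\paragraph{$S_t$ is a local optimum.}
By monotonicity, \eqref{eq:submodular}, and $|O|\le k$,
\[
    f(O)\le f(S_t\cup Y)+\sum_{x\in O\cap V_t}f(x\mid S_t)\le f(S_t\cup Y)+\phi f(S_t)=\Phi(S_t,Y).
\]

\paragraph{$S_t$ is not a local optimum.}
Then all $N$ iterations of the inner loop made a swap, since an iteration that finds no $x$ leaves the solution at a local optimum for the rest of the loop. By Lemma~\ref{lem:swap}(i), no swap lowers the value, so each of these $N$ swaps gains at least $f(S_{t-1})/(\phi k)$. Hence
\begin{equation}
\label{eq:gain}
    \frac\phi kf(S_{t-1})\le\frac{\phi^2}N\bigl(f(S_t)-f(S_{t-1})\bigr).
\end{equation}
Next, replace the pair $(S_{t-1},Y+e_t)$ by $(S,Y)$, where $S$ is the solution just before the inner loop. If $e_t$ passes its test, this does not lower $\Phi$, by Lemma~\ref{lem:swap}(ii). If $e_t$ fails, then $S=S_{t-1}$ and $\Phi$ drops by $f(e_t\mid S_{t-1}\cup Y)\le f(e_t\mid S_{t-1})<\frac\phi kf(S_{t-1})$. The swaps of the inner loop do not lower $\Phi(\cdot,Y)$, again by Lemma~\ref{lem:swap}(ii). Therefore
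\begin{equation}
\label{eq:loss}
    \Phi(S_{t-1},Y+e_t)\le\Phi(S_t,Y)+\frac\phi kf(S_{t-1}).
\end{equation}
Since $O\setminus V_{t-1}\subseteq Y+e_t$, the induction hypothesis, followed by \eqref{eq:loss} and \eqref{eq:gain}, gives
\[
    f(O)\le\Phi(S_{t-1},Y+e_t)+\frac{\phi^2}Nf(S_{t-1})\le\Phi(S_t,Y)+\frac{\phi^2}Nf(S_t).\qedhere
\]
\end{proof}

\section{Conclusion}

The guarantee of \chasing follows from one invariant, and the invariant explains the golden ratio. Suppose the threshold $\phi$ is replaced by some $\beta>1$, and let $c$ be the weight of $f(S)$ in the potential. The bound at a local optimum uses $c\ge\beta$, while the bound on a swap uses $c(\beta-1)\ge1$. The smallest weight that meets both conditions is $c=\beta=\phi$. Whether some other deterministic consistent algorithm attains a factor below $\phi+1$, or even approaches the lower bound of $2$, is not settled here.

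\appendix

\section{The constant $\phi+1$ is tight for \chasing}
\label{app:tight}

This appendix is not needed for Theorem~\ref{thm:main}. It adapts the covering instance behind the lower bound of \citet{DFLNZ24} to show that no choice of $N$ improves the leading constant.

\begin{example}
Let $m=\lfloor k/\phi\rfloor+1$, so that $m\le k$. The elements are subsets of $\{1,\dots,2k\}$, and $f(S)$ is the size of the union of the sets in $S$. The stream consists of the singletons $\{1\},\dots,\{2k\}$, followed by a set covering exactly $1,\dots,m$.

When the solution consists of $j$ singletons, a further singleton passes the test exactly when $1\ge\phi j/k$, that is, when $j<m$. So the algorithm accepts the first $m$ singletons and no others. The last set has marginal value $0$ and is rejected as well, so the final value is $m$. The last set together with $k-1$ singletons disjoint from it has value $m+k-1$. The approximation factor is therefore at least $1+(k-1)/m$, which tends to $\phi+1$ as $k\to\infty$.
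\end{example}

\end{document}
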